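\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bk}{\mathbf k}
\newcommand{\A}{\mathbf A}
\newcommand{\Ab}{\overline{\mathbf A}}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of quantitative homogenization for\\
parabolic equations in high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lau's estimate for the homogenization length
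scale of parabolic equations with high contrast, space-time random
coefficients, including the bound $\exp(C\log^2(1+\Lambda/\lambda))$. One
deterministic inequality, which acts on the coarse-grained matrices like a
step of Newton's method, replaces both the high contrast renormalization
and the small contrast iteration. We also show that the stated dependence
of the length scale on the mixing constant is false, and we correct it by
a $\log\log$ term.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and informal statement of results}

Let $\ba(t,x)$ be a stationary random coefficient field on
$\mathbb R\times\mathbb R^d$, $d\ge2$. On large scales, solutions of
\begin{equation}\label{pde}
\partial_tu=\nabla\cdot\ba\nabla u
\end{equation}
are close to solutions of an equation with constant coefficients. The
question is how large these scales must be when the ellipticity ratio
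$\Lambda/\lambda$ is large. At fixed ellipticity, an algebraic rate was
proved in \cite{ABM} by the subadditive method of \cite{AS}. For elliptic
equations, Armstrong and Kuusi \cite{AK1} bounded the homogenization length
by $\exp(C\log^2(1+\Lambda/\lambda))$, and Lau \cite{Lau} extended their
result to \eqref{pde}. In the elliptic case, a streamlined proof for
symmetric, isotropic fields is given in \cite{AK2}, and a polynomial bound
under finite range of dependence was recently proved in \cite{AKL}.

The proof in \cite{Lau} follows \cite{AK1} and has two stages. The first
reaches small contrast using a pigeonhole argument, cubes adapted to the
current coefficients, and repeated renormalization of the assumptions. The
second is a separate iteration which gives the algebraic rate.

We replace both stages by one inequality. Roughly, if the coarse-grained
matrices of the small subcubes of a large cube have size $\theta\ge1$, then
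the large cube sees only
\[
\tfrac12\bigl(\theta+\theta^{-1}\bigr).
\]
This is Newton's iteration for $\theta^2=1$. It halves $\theta$ when
$\theta$ is large and squares $\theta-1$ when $\theta-1$ is small. The
original contrast appears only in an error term, where it is multiplied by
a negative power of the scale ratio. We can therefore use ordinary cubes
throughout. The proof needs no adapted geometry, pigeonhole argument,
adjoint equation, or separate small contrast theory.

The coarse-grained matrices and their variational formula come from
\cite{ABM,AK1}. From \cite{AK1} we also take the use of a div-curl estimate,
the determinant as a measure of progress, and the way concentration is used
to obtain quenched bounds. Our inequality is an instance of the translation
method of Murat, Tartar, Lurie and Cherkaev \cite{Tar,LC,Mil}, which bounds
effective coefficients by adding a null Lagrangian to the energy. The
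div-curl estimate is proved by mollification, in the spirit of \cite{CET}.
What appears to be new is the use of a translation bound as the
renormalization step.

\subsection{Basic assumptions}

Write $\ba=\bs+\bk$, with $\bs$ symmetric and positive definite and $\bk$
skew-symmetric. Define symmetric $2d\times2d$ matrices $\A(t,x)$ and $\R$ by
\[
(v,w)\cdot\A(v,w)=v\cdot\bs v+(w-\bk v)\cdot\bs^{-1}(w-\bk v),
\qquad (v,w)\cdot\R(v,w)=2v\cdot w .
\]
Then $\A\ge\pm\R$. We assume that $\A$ is locally integrable. Let
$Q_n=(-\frac12 9^n,\frac12 9^n)\times(-\frac12 3^n,\frac12 3^n)^d$. A
\emph{cube of scale $n$} is a translate of $Q_n$ by an element of
$9^n\mathbb Z\times3^n\mathbb Z^d$. We write $(f)_V=\fint_Vf$. Constants $C$
and $c$ depend only on $d$ unless stated otherwise.

For a cube $V$, let $\mathcal W(V)$ be the set of $u\in L^1(V)$ whose spatial
gradient is a limit of gradients of smooth functions in the norm
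$\|\bs^{1/2}\cdot\|_{L^2(V)}$. (Nothing changes if all $u$ of finite energy
are admitted.) Let $\mathcal A(V)$ be the set of distributional solutions of
\eqref{pde} in $\mathcal W(V)$. To $u\in\mathcal A(V)$ we associate
\[
g=\ba\nabla u,\qquad Z=(g,\nabla u),\qquad
e=\nabla u\cdot\bs\nabla u=\tfrac12Z\cdot\R Z .
\]
As in \cite{Lau}, we work in the setting where a solution may be tested
against its own truncations. That is, for $\varphi\in C_c^\infty(V)$ and
$\Phi\in C^2(\mathbb R)$ with $\Phi'$ and $\Phi''$ bounded,
\begin{equation}\label{chain}
\int\varphi\,\Phi''(u)\,e=\int\Phi(u)\,\partial_t\varphi
-\int\Phi'(u)\,\nabla\varphi\cdot g .
\end{equation}
This qualitative chain rule follows by mollification if $\A$ is locally
bounded. In \cite{Lau} it is taken for granted for all the fields considered
(see Section~2.1 and the first step in the proof of Lemma~2.15 there). We
state it as a standing assumption and do not claim it for all integrable
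fields, for which finite energy solutions can violate the energy
identity~\cite{Zh}.

The coarse-grained matrix $\A(V)$ is defined by
\begin{equation}\label{def}
\xi\cdot(\A(V)+\R)\xi=\sup_{u\in\mathcal A(V)}\fint_V(2\xi\cdot Z-e)
=\sup_{u\in\mathcal A(V),\ (e)_V=1}\bigl(\xi\cdot(Z)_V\bigr)^2 .
\end{equation}
For $\xi=(-p,q)$ this is $2J(V,p,q)$ in the notation of \cite{Lau}. Set
$\Ab_n=\EE\A(Q_n)$, and define $\bar\bs_n,\bar\bs_{*,n},\bar\bk_n$ by
\begin{equation}\label{blocks}
(v,w)\cdot\Ab_n(v,w)=v\cdot\bar\bs_nv
+(w-\bar\bk_nv)\cdot\bar\bs_{*,n}^{-1}(w-\bar\bk_nv).
\end{equation}
The contrast at scale $n$ is
\[
\Theta_n=\min_{\mathbf h\text{ skew}}\bigl|\bar\bs_{*,n}^{-1/2}
\bigl(\bar\bs_n+(\bar\bk_n-\mathbf h)^t\bar\bs_{*,n}^{-1}
(\bar\bk_n-\mathbf h)\bigr)\bar\bs_{*,n}^{-1/2}\bigr| .
\]

Let $\mathcal F(V)$ be the $\sigma$-field generated by $\ba|_V$. For a
function $X$ of the field, $|D_VX|$ is the upper limit as $t\downarrow0$ of
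$(2t)^{-1}$ times the oscillation of $X$ over the fields $\A'$ with
$|\A^{-1/2}\A'\A^{-1/2}-\mathrm I|\le t\mathbf 1_V$. Let
$\Psi,\Psi_\cS:\mathbb R_+\to[1,\infty)$ be nondecreasing, with
$t\Psi(t)\le\Psi(K_\Psi t)$ and $t\Psi_\cS(t)\le\Psi_\cS(K_{\Psi_\cS}t)$ for
$t\ge1$, where $K_\Psi\ge3$ and $K_{\Psi_\cS}>1$. The three assumptions are
those of \cite{Lau}.

\begin{itemize}
\item[(P1)] \emph{Stationarity.} The law of $\ba$ is invariant under
$\mathbb Z\times\mathbb Z^d$ translations.

\item[(P2)] \emph{Ellipticity.} There are $0<\lambda_0\le\Lambda_0$,
$\gamma\in[0,1)$ and a random scale $\cS$ with
$\PP[\cS>t]\le1/\Psi_\cS(t)$ such that, if $3^m\ge\cS$, every cube
$V\subseteq Q_m$ of scale $k$ satisfies
\[
\A(V)\le3^{\gamma(m-k)}\E_0,\qquad
\E_0:=2\diag(\Lambda_0\mathrm I_d,\lambda_0^{-1}\mathrm I_d).
\]

\item[(P3)] \emph{Concentration for sums.} There are $\beta\in[0,1)$ and
$\nu\in(\gamma,\frac{d+2}2]$ with the following property. Let
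$m,n\in\mathbb N$ with $\beta m<n<m$. For each cube $V\subseteq Q_m$ of
scale $n$, let $X_V$ be centered and $\mathcal F(V)$-measurable, with
$|X_V|\le1$ and $|D_VX_V|\le1$. Then the average $X$ of the $X_V$ satisfies
$\PP[|X|\ge t3^{-\nu(m-n)}]\le1/\Psi(t)$ for all $t\ge1$.
\end{itemize}

In \cite{Lau}, (P2) is a bound on the two diagonal blocks of $\A(V)$, which
implies the form above. It may also be assumed for $\ba-\mathbf h$ instead
of $\ba$, where $\mathbf h$ is constant and skew-symmetric. This
substitution preserves the solutions, (P3) and $\Theta_n$, and changes all
the quadratic forms $\A$ by the same linear change of variables.

\subsection{Main results}

Set
\[
\Pi=\max\Bigl\{\frac{\Lambda_0}{\lambda_0},\lambda_0,\frac1{\lambda_0}\Bigr\},
\quad H=\log(K_\Psi\Pi),\quad \bar\nu=\min\{\nu,1\},\quad
\alpha=(\bar\nu-\gamma)(1-\beta),\quad \mu=(\nu-\gamma)(1-\beta).
\]

\begin{theorem}\label{main}
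Assume {\rm(P1)--(P3)}. There are $c(d)\in(0,\frac14]$ and $C(d)<\infty$
such that the following hold with $\kappa=c\alpha$ and
\begin{equation}\label{L}
L=\exp\Bigl(\frac C\alpha\Bigl(\log K_{\Psi_\cS}
+H\log\Bigl(H+\frac{\Lambda_0}{\lambda_0}\Bigr)\Bigr)\Bigr).
\end{equation}
\begin{itemize}
\item \textbf{Length scale.} The matrices $\Ab_n$ decrease to a limit $\Ab$
for which $\bar\bs=\bar\bs_*$ and $\bar\bk$ is skew-symmetric. For every
$n\in\mathbb N$,
\begin{equation}\label{annealed}
\Theta_n-1\le(L/3^n)^\kappa\qquad\text{and}\qquad
\Ab_n\le\bigl(1+(L/3^n)^\kappa\bigr)\Ab .
\end{equation}

\item \textbf{Quenched convergence.} Let $\delta>0$,
$\gamma'\in(\gamma,1)$ and
$\vartheta=\frac18\min\{\kappa,\gamma'-\gamma\}$. There are
$C'=C'(d,K_\Psi,\gamma'-\gamma,\kappa,\delta)$ and a random scale $\cY$ with
\begin{equation}\label{tail}
\PP\bigl[\cY^\mu>C'L^{d+1}t\bigr]\le1/\Psi(t)\qquad(t\ge1),
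\end{equation}
such that, if $3^m\ge\max\{\cY,\cS\}$, every cube $V\subseteq Q_m$ of scale
$k$ satisfies
\begin{equation}\label{quenched}
\A(V)\le\bigl(1+\delta\,3^{\gamma'(m-k)}(\cY/3^m)^\vartheta\bigr)\Ab .
\end{equation}
\end{itemize}
\end{theorem}

The diagonal blocks of \eqref{quenched} give the two quenched bounds of
\cite[Theorem~1.1]{Lau}, where $L^{d/\kappa}$ appears in place of
$L^{d+1}$. The length scale stated there is
\begin{equation}\label{LauL}
\exp\Bigl(\frac C\alpha\log\Bigl(\frac{K_{\Psi_\cS}K_\Psi\Pi}\alpha\Bigr)
\log\Bigl(1+\frac{\Lambda_0}{\lambda_0}\Bigr)\Bigr).
\end{equation}
Our $L$ is bounded by \eqref{LauL} whenever $\log(K_\Psi\Pi)$ is at most a
fixed power of $1+\Lambda_0/\lambda_0$. This includes the finite range
setting of \cite[Corollary~1.2]{Lau}. There, after rescaling, $K_\Psi\le C$
and $\Pi=\Lambda/\lambda$, so $L\le\exp(C\log^2(1+\Lambda/\lambda))$.

In general $L$ may exceed \eqref{LauL}, by a factor of at most
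$\exp(C\alpha^{-1}H\log H)$. We do not prove that this factor is optimal.
Some correction is necessary, however, because the estimate with
\eqref{LauL} is false.

\begin{proposition}\label{counter}
For all $b,\kappa>0$ there is a field with $\mathrm I\le\ba\le2\mathrm I$
which satisfies {\rm(P1)--(P3)} with $\gamma=\beta=0$, $\nu=\frac14$,
$\Pi=2$, $K_{\Psi_\cS}=3$ and some $K_\Psi$, and for which
$\Theta_n-1>(K_\Psi^b/3^n)^\kappa$ for some $n$.
\end{proposition}

Homogenization of the Dirichlet problem is deduced from the quenched bounds
in \cite[Section~5]{Lau} by a separate deterministic argument, which we do
not revisit.

\subsection{Outline of the paper}

Section~\ref{s.cg} proves the facts about $\A(V)$ that we need.
Section~\ref{s.ren} contains the renormalization step, and
Section~\ref{s.conv} iterates it to prove Theorem~\ref{main}. No result of
\cite{Lau} or \cite{AK1} is used. Proposition~\ref{counter} is proved in
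Appendix~\ref{s.app} and plays no part in the proof of the theorem.

\section{The coarse-grained matrices}\label{s.cg}

\subsection{Basic properties}

Call $Y=(\nabla\phi,h)$ \emph{admissible} in $V$ if $\phi\in C_c^\infty(V)$,
$\bs^{-1/2}h\in L^2(V)$, and $\int_V(h\cdot\nabla w+w\,\partial_t\phi)=0$ for
all $w\in\mathcal W(V)$.

\begin{lemma}\label{basic}
Let $V$ be a cube.
\begin{itemize}
\item[(i)] $\A(V)$ is at most the average of the matrices of its subcubes
of any given scale.
\item[(ii)] If $\B>0$ and $\A(V)+\R\le\B$, then
$(Z)_V\cdot\B^{-1}(Z)_V\le(e)_V$ for all $u\in\mathcal A(V)$.
\item[(iii)] We have
\begin{equation}\label{var}
\xi\cdot\A(V)\xi=\inf_{Y\text{ admissible}}\fint_V(\xi+Y)\cdot\A(\xi+Y).
\end{equation}
Consequently $\A(V)\ge\pm\R$, the matrix $\A(V)$ is
$\mathcal F(V)$-measurable, and a relative perturbation of the field $\A$ of
size $t<1$ changes $\A(V)$ by a relative amount of at most $t$.
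\end{itemize}
\end{lemma}

\begin{proof}
For (i), restrict solutions to subcubes. For (ii), take
$\xi=\B^{-1}(Z)_V$ in \eqref{def}.

For (iii), we claim that the gradients of solutions are exactly the fields
$f$ with $\bs^{1/2}f\in L^2$ and $\int f\cdot(\ba^t\nabla\phi+h)=0$ for all
admissible $Y$. Gradients of solutions have this property, by the equation.
Conversely, suppose $f$ has it. Taking $\phi=0$ shows that $f=\nabla u$ for
some $u\in\mathcal W(V)$. If $\phi\in C_c^\infty(V)$ has zero spatial mean at
each time, then $\partial_t\phi=\nabla\cdot h$ for some $h\in C_c^\infty(V)$,
and this pair is admissible. So $\partial_tu-\nabla\cdot\ba\nabla u$
annihilates all such $\phi$ and depends only on $t$. Subtracting a function
of $t$ from $u$ gives a solution.

We have $\xi\cdot Z=(\ba^t\xi_1+\xi_2)\cdot\nabla u$ and
$\eta\cdot(\A+\R)\eta=|\bs^{-1/2}(\ba^t\eta_1+\eta_2)|^2$. The claim and the
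projection theorem therefore give \eqref{var} with $\R$ added to the
matrices on both sides. Taking $w=x_i$ and $w=\phi$ in the definition of
admissibility shows that $\fint_V(\xi+Y)\cdot\R(\xi+Y)=\xi\cdot\R\xi$. This
proves \eqref{var}, and hence $\A(V)\ge\pm\R$. Measurability follows on
eliminating $h$ by duality and restricting to countably many smooth test
functions. Finally, a relative perturbation changes $\bs^{-1}$ by a bounded
factor, so it does not change the admissible class.
\end{proof}

\begin{lemma}\label{algebra}
Let $\E$ be symmetric with $\E\ge\pm\R$. There is a basis
$\xi_1,\dots,\xi_{2d}$, of determinant $\pm1$, such that
\[
\xi_i\cdot\R\xi_j=\sigma_i\delta_{ij},\qquad
\xi_i\cdot\E\xi_j=\theta_i\delta_{ij},\qquad
\sigma_i=\pm1,\quad\theta_i\ge1 .
\]
Thus $\det\E=\prod_i\theta_i\ge1$. Moreover $\E\ge\R\E^{-1}\R$, with equality
if $\det\E=1$. If $\E\le M\mathrm I$, then $\E\ge M^{-1}\mathrm I$,
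$\theta_i\le M$ and $|\xi_i|\le M$.
\end{lemma}

\begin{proof}
We have $\E\ge0$. If $\xi\cdot\E\xi=0$, then $(\E\pm\R)\xi=0$ and so $\xi=0$.
Hence $\E>0$, and we can diagonalize $\E$ and $\R$ simultaneously. The basis
has determinant $\pm1$ because $|\det\R|=1$. In this basis the form
$\R\E^{-1}\R$ is $\diag(\theta_i^{-1})$. The last assertions follow from
$\E\ge\R\E^{-1}\R$ and $\E\xi_i=\sigma_i\theta_i\R\xi_i$.
\end{proof}

We call $(\xi_i,\sigma_i,\theta_i)$ the \emph{normal form} of $\E$ and write
$\theta=\max_i\theta_i$.

\subsection{Stochastic bounds}

Iterating the growth condition gives
\begin{equation}\label{growth}
\Psi(K_\Psi^q\,st)\ge s^q\,\Psi(t)\qquad(s,t\ge1,\ q\in\mathbb N),
\end{equation}
and likewise for $\Psi_\cS$. Let $n_0$ be the least integer with
$3^{n_0}\ge K_{\Psi_\cS}^{(d+4)^2}$. Taking $q=d+4$ gives
\begin{equation}\label{Stail}
\PP[\cS>t]\le t^{-d-3}\qquad(t\ge3^{n_0}).
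\end{equation}
By (P2), $\A(Q_n)\le\max\{1,3^{1-n}\cS\}\,\E_0$. Hence, for $n\in\mathbb N$,
\begin{equation}\label{moment}
\EE\bigl[|\E_0^{-1/2}\A(Q_n)\E_0^{-1/2}|^2\bigr]^{1/2}\le C\,3^{(n_0-n)_+}.
\end{equation}
By Lemma~\ref{basic} and (P1), $\Ab_n$ is nonincreasing and $\Ab_n\ge\pm\R$.
The quantity we iterate is
\begin{equation}\label{F}
F_n:=\log\det\Ab_n,\qquad
0\le F_n\le C(n_0-n)_++C\log(1+\Lambda_0/\lambda_0).
\end{equation}
It is nonincreasing in $n$.

\begin{lemma}\label{conc}
Let $k,n\in\mathbb N$ with $\beta k<n<k$, let $\tau,t\ge1$, and let $V$ be a
cube of scale $k$. Outside an event of probability $4d^2/\Psi(t)$, the
following holds: if $\A(V')\le\tau\E_0$ for all subcubes $V'\subseteq V$ of
scale $n$, then
\[
\A(V)\le\Ab_n+C\tau t\,3^{-\nu(k-n)}\E_0 .
\]
\end{lemma}

\begin{proof}
By (P1), take $V=Q_k$. Put $X_{V'}=\E_0^{-1/2}\A(V')\E_0^{-1/2}$ and
$\tilde X_{V'}=\zeta(|X_{V'}|/\tau)X_{V'}$, where
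$\zeta(s)=\min\{1,(2-s)_+\}$. By Lemma~\ref{basic}(iii), each entry of
$(\tilde X_{V'}-\EE\tilde X_{V'})/(C\tau)$ satisfies the hypotheses of (P3).
We have $\EE\tilde X_{V'}\le\EE X_{V'}$, and $\tilde X_{V'}=X_{V'}$ when
$\A(V')\le\tau\E_0$. Apply (P3) to each entry and use
Lemma~\ref{basic}(i).
\end{proof}

\section{Renormalization}\label{s.ren}

\subsection{Renormalization strategy}

The main estimate is deterministic.

\begin{proposition}\label{newton}
Let $k\in\mathbb Z$ and let $p\ge1$ be an integer. Let
$\pm\R\le\E\le M\mathrm I$, with normal form $(\xi_i,\sigma_i,\theta_i)$ and
all $\theta_i>1$. Suppose that every cube $V\subseteq Q_{k+5p}$ of scale
$j\le k$ satisfies
\[
\A(V)\le M3^{\gamma(k-j)}\mathrm I,\qquad\text{and}\qquad
\A(V)\le\E\quad\text{if }j=k .
\]
Then, for every $i$,
\[
\xi_i\cdot\A(Q_{k+5p})\xi_i\le\frac{1+\theta\theta_i}{\theta+\theta_i}
+\frac{CM^3}{1-\gamma}\,3^{-p/2}.
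\]
\end{proposition}

The fraction is at most $\theta_i$, and it equals
$\frac12(\theta+\theta^{-1})$ when $\theta_i=\theta$. Combining this with
concentration gives a recursion for $F_n$. Set
\[
\ell(p)=\bigl\lceil(5d+17)p/\bar\nu\bigr\rceil,\qquad
G=K_\Psi\Pi/(1-\gamma).
\]

\begin{proposition}\label{recursion}
There is $C_0(d)$ such that, if $n\ge n_0$, $p\ge1$ and
$\ell(p)\le(1-\beta)n$, then
\begin{equation}\label{rec}
F_{n+\ell(p)}\le\min\Bigl\{F_n-\log\frac2{1+e^{-F_n/d}},\ dF_n^2\Bigr\}
+G^{C_0}3^{-p/2}.
\end{equation}
\end{proposition}

Thus a large $F_n$ drops by a constant, and a small $F_n$ is squared.

\subsection{A div-curl estimate}

In proving Proposition~\ref{newton} we may take $k=0$, by parabolic
scaling. Put $T=3^p$ and $Q=Q_{5p}$, and fix $u\in\mathcal A(Q)$ with
$(e)_Q=1$. Extend $Z$ and $e$ by zero outside $Q$. Write
$\av f=|Q|^{-1}\int f$ and $\|f\|=\av{|f|^2}^{1/2}$. Let $P_j$ denote
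averaging over the cubes of scale $j$. Since $\A(V)+\R\le2\A(V)$,
Lemma~\ref{basic}(ii) gives
\begin{equation}\label{PZ}
\|P_jZ\|\le2N(3^j)\quad(j\le0),\qquad
N(r):=M^{1/2}\max\{1,r^{-\gamma/2}\}.
\end{equation}

Let $U$ be the interior of $\{y:y+Q_{4p}\subseteq Q\}$, and write
$\|f\|_U=\|f\mathbf 1_U\|$. Choose $\varphi\in C_c^\infty(U)$ with
$0\le\varphi\le1$, equal to $1$ outside a boundary layer of $Q$ of relative
volume $C/T$, and with $|\partial_t^i\nabla^j\varphi|\le CT^{-8i-4j}$ for
$i,j\le2$. For a kernel $\psi\in C_c^\infty(Q_0)$, put
$\psi_r(t,x)=r^{-d-2}\psi(t/r^2,x/r)$. Fix an even probability density
$\rho\in C_c^\infty(Q_0)$ and set
\[
W=\rho_T*P_0Z .
\]

\begin{lemma}\label{divcurl}
$\displaystyle\bigl|\av{\varphi e}-\tfrac12\av{\varphi\,W\cdot\R W}\bigr|
\le\frac{CM}{(1-\gamma)T}$.
\end{lemma}

\begin{proof}
Write $u_r$, $g_r$, $Z_r$ for the convolutions of $u$, $g$, $Z$ with
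$\rho_r$.

\emph{Step 1: Mollified fields.} Let $\psi$ be a fixed kernel, and let
$3^j\le\min\{r,1\}$. On each cube of scale $j$, the field $(P_{j-1}-P_j)Z$
has mean zero and any translate of $\psi_r$ oscillates by at most
$C3^jr^{-d-3}$. By Young's inequality and \eqref{PZ},
\[
\|\psi_r*(P_{j-1}-P_j)Z\|\le C3^jr^{-1}N(3^j).
\]
Sum over these $j$, and use \eqref{PZ} once more at the largest one. This
gives
\begin{equation}\label{moll}
\|\psi_r*Z\|\le CN(r)\quad(r>0),\qquad \|Z_T-W\|\le CM^{1/2}/T .
\end{equation}

\emph{Step 2: Regularity of $u$.} We have the identity
\begin{equation}\label{drho}
\partial_r\rho_r=-2r\,\partial_t\bigl[(t\rho)_r\bigr]
-\nabla\cdot\bigl[(x\rho)_r\bigr].
\end{equation}
Let $r\le T^4$. Since $\partial_tu=\nabla\cdot g$, each of $\nabla u_r$,
$r\partial_tu_r$ and $\partial_ru_r$ is, in $U$, a sum of convolutions of
components of $Z$ with kernels $\psi_r$. By \eqref{moll}, followed by
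integration in $r$,
\begin{equation}\label{reg}
\|\nabla u_r\|_U+r\|\partial_tu_r\|_U+\|\partial_ru_r\|_U\le CN(r),
\qquad\|u-u_r\|_U\le CrN(r).
\end{equation}
Apply the Poincar\'e inequality to $u_{T^4}$ in the box $U$, whose sides are
at most $T^5$ in space and $T^{10}$ in time. After subtracting a constant
from $u$, we get
\begin{equation}\label{poinc}
\|u\|_U+\|u_r\|_U\le CT^6M^{1/2}\qquad(r\le T^4).
\end{equation}

\emph{Step 3: The energy identity.} Take $\Phi$ as in \eqref{chain}, with
$\Phi(0)=\Phi'(0)=0$ and $0\le\Phi''\le1$. Put $f=\Phi'(u)\nabla\varphi$ and
$f^r=\Phi'(u_r)\nabla\varphi$. For $r\le T$, \eqref{reg} and \eqref{poinc}
give
\[
r^{-1}\|f-f^r\|+\|\nabla f^r\|+r\|\partial_tf^r\|\le CT^{-2}N(r).
\]
By \eqref{drho} and \eqref{moll}, $\|\partial_rg_r\|\le CN(r)/r$. Use this
bound for the pairing of $\partial_rg_r$ with $f-f^r$. In the pairing with
$f^r$, move the derivatives in \eqref{drho} onto $f^r$ and use
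\eqref{moll}. We obtain $|\av{f\cdot\partial_rg_r}|\le CT^{-2}N(r)^2$. Since
$f$ is bounded and $g_r\to g$ in $L^1$,
\[
|\av{f\cdot(g-g_T)}|\le CT^{-2}\int_0^TN(r)^2\,dr
\le\frac{CM}{(1-\gamma)T}=:\epsilon .
\]
So we may replace $g$ by $g_T$ in \eqref{chain}, with an error which is
uniform in $\Phi$. Letting $\Phi''\uparrow1$ gives
\[
\av{\varphi e}=\av{\tfrac12u^2\partial_t\varphi-u\nabla\varphi\cdot g_T}
+O(\epsilon).
\]
By \eqref{moll}, \eqref{reg} and \eqref{poinc}, replacing $u$ by $u_T$ costs
at most $CM/T$. Since $\partial_tu_T=\nabla\cdot g_T$ in $U$, the main term
then equals
$\av{\varphi\nabla u_T\cdot g_T}=\frac12\av{\varphi Z_T\cdot\R Z_T}$.
Finally, by \eqref{moll}, replacing $Z_T$ by $W$ costs at most $CM/T$.
\end{proof}

\subsection{One renormalization step}

\begin{proof}[Proof of Proposition~\ref{newton}]
Put $w_j=\av{\varphi\,(\xi_j\cdot W)^2}$ and
$\mathcal E=\av{\varphi e}\le1$. By Lemma~\ref{basic}(ii) on the cubes of
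scale $0$ and Jensen's inequality,
\[
W\cdot(\E+\R)^{-1}W\le\rho_T*P_0e .
\]
Multiply by $\varphi$, integrate, and use
$|P_0(\rho_T*\varphi)-\varphi|\le C/T$. In the normal form of $\E$, the
result and Lemma~\ref{divcurl} read
\begin{equation}\label{two}
\sum_j\frac{w_j}{\theta_j+\sigma_j}\le\mathcal E+\epsilon,\qquad
\Bigl|\sum_j\sigma_jw_j-2\mathcal E\Bigr|\le\epsilon,\qquad
\epsilon:=\frac{CM}{(1-\gamma)T}.
\end{equation}
Multiply the first relation by $\theta-\sigma_i$ and add $\sigma_i$ times the
second:
\[
\sum_j\frac{\theta+\sigma_i\sigma_j\theta_j}{\theta_j+\sigma_j}\,w_j
\le\theta+\sigma_i+(\theta+2)\epsilon .
\]
Every coefficient on the left is nonnegative, and that of $w_i$ is at least
$1$. Keeping only this term,
\begin{equation}\label{wi}
w_i\le\frac{(\theta+\sigma_i)(\theta_i+\sigma_i)}{\theta+\theta_i}+3M\epsilon
=\frac{1+\theta\theta_i}{\theta+\theta_i}+\sigma_i+3M\epsilon .
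\end{equation}

It remains to remove the cutoff. On $Q$, the function $1-\rho_T*\varphi$ is
supported in a layer of relative volume $C/T$. Therefore
\[
|\av Z-\av{\varphi W}|=|\av{(1-\rho_T*\varphi)P_0Z}|\le CM^{1/2}T^{-1/2}.
\]
Since $|\xi_i|\le M$ and $|\av Z|+|\av{\varphi W}|\le CM^{1/2}$, this gives
\[
(\xi_i\cdot\av Z)^2\le\av{\varphi\,\xi_i\cdot W}^2+CM^3T^{-1/2}
\le w_i+CM^3T^{-1/2}.
\]
Insert \eqref{wi}, take the supremum over $u$ in \eqref{def}, and subtract
$\xi_i\cdot\R\xi_i=\sigma_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recursion}]
Put $m=n+\ell(p)$ and $k=m-5p$. Then $\beta k<n$, $p\le m-n\le n$ and
$\nu(k-n)\ge(5d+12)p$. Consider the event on which:
\begin{itemize}
\item[(a)] every cube $V\subseteq Q_m$ of scale $j\le n$ satisfies
$\A(V)\le3^{\gamma(n-j)}\E_0$;
\item[(b)] the implication of Lemma~\ref{conc} holds, with $\tau=1$ and
$t=K_\Psi3^{(5d+11)p}$, for every cube of scale $k$ in $Q_m$.
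\end{itemize}
By (P1), (P2), \eqref{Stail} and \eqref{growth}, its complement has
probability at most
\[
3^{(d+2)(m-n)}3^{-(d+3)n}+4d^2\,3^{5(d+2)p}3^{-(5d+11)p}\le C3^{-p}.
\]

By \eqref{moment} and Lemma~\ref{algebra},
$c\Pi^{-2}\mathrm I\le\Ab_n\le C\E_0\le C\Pi^2\mathrm I$. So on the event,
every cube of scale $k$ in $Q_m$ satisfies
\[
\A(V)\le\Ab_n+CK_\Psi3^{-p}\E_0\le(1+\eta)\Ab_n,\qquad
\eta:=CK_\Psi\Pi^43^{-p}.
\]
By (a) and Lemma~\ref{basic}(i), Proposition~\ref{newton} applies with
$\E=(1+\eta)\Ab_n$ and $M=CK_\Psi\Pi^6$. Let $(\xi_i,\sigma_i,\theta_i)$ now
be the normal form of $\Ab_n$. Multiplying all the $\theta_i$ by $1+\eta$
increases the fraction in Proposition~\ref{newton} by at most
$\eta\theta_i$. Off the event we use \eqref{moment} and the Cauchy--Schwarz
inequality. Taking expectations,
\[
\xi_i\cdot\Ab_m\xi_i\le\frac{1+\theta\theta_i}{\theta+\theta_i}+G^C3^{-p/2}.
\]
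The basis has determinant $\pm1$ and each fraction is at least $1$. So
Hadamard's inequality gives
\[
F_m\le\sum_{i=1}^{2d}\log\frac{1+\theta\theta_i}{\theta+\theta_i}
+G^C3^{-p/2}.
\]
Let $f=\log\theta$, so that $F_n/(2d)\le f\le F_n$. The $i$th term is at
most $\log\theta_i$. The largest term is $\log\cosh f$, which equals
$f-\log\frac2{1+e^{-2f}}$. This gives the first bound in \eqref{rec}. The
second holds because every term is at most $\log\cosh f\le F_n^2/2$.
\end{proof}

\section{Convergence of the coarse-grained matrices}\label{s.conv}

\subsection{The homogenization length scale}

\begin{proof}[Proof of \eqref{annealed}]
Fix $c_0(d)\in(0,\frac1{4d}]$ with $2c_0\le\log\frac2{1+e^{-1/(6d^2)}}$.
Choose an integer $p_0\le C\log G$ with $G^{C_0}3^{-p_0/2}\le c_0$.

\emph{Step 1: Large $F_n$.} Start at the first scale which is at least
$n_0$ and at least $\ell(p_0)/(1-\beta)$. By \eqref{rec}, each step of
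length $\ell(p_0)$ lowers $F_n$ by at least $c_0$, as long as
$F_n>\frac1{6d}$. By \eqref{F}, we have $2dF_{n_1}\le\frac13$ for some
$n_1\ge n_0$ with
\[
n_1\le n_0+\frac{Cp_0}{\bar\nu}
\Bigl(\frac1{1-\beta}+\log\Bigl(1+\frac{\Lambda_0}{\lambda_0}\Bigr)\Bigr).
\]

\emph{Step 2: Small $F_n$.} Let $\ell_j=\ell(p_0+2^{j+2})$. If $n\ge n_0$,
$\ell_j\le(1-\beta)n$ and $2dF_n\le3^{-2^j}$, then \eqref{rec} gives
\[
2dF_{n+\ell_j}\le\tfrac12(2dF_n)^2+2dc_0\,3^{-2^{j+1}}\le3^{-2^{j+1}}.
\]
By induction and monotonicity,
\[
2dF_{m_j}\le3^{-2^j}\qquad\text{for}\qquad
m_j:=n_1+\Bigl\lceil\frac{\ell_j}{1-\beta}\Bigr\rceil+\sum_{i<j}\ell_i .
\]
We have $jp_0\le p_0\log_2p_0+2^j$, $p_0\le CH(1-\gamma)^{-1/2}$ and
$\alpha\le\bar\nu(1-\gamma)(1-\beta)$. Hence, for some $C_1(d)\ge2$,
\[
m_j\le n_*+\frac{C_12^j}\alpha,\qquad
n_*:=C\log K_{\Psi_\cS}
+\frac C\alpha H\log\Bigl(H+\frac{\Lambda_0}{\lambda_0}\Bigr).
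\]
Put $\kappa=\alpha/(2C_1)$. For $n\ge n_*+C_1/\alpha$, choose the largest $j$
with $n_*+C_12^j/\alpha\le n$. This gives
$e^{2F_n}-1\le2dF_n\le3^{-\kappa(n-n_*)}$. For smaller $n$ we use
$F_n\le F_0\le C(\log K_{\Psi_\cS}+H)$. In both cases
\begin{equation}\label{Frate}
e^{2F_n}-1\le3e^{2F_0}\,3^{-\kappa(n-n_*)}\le(L/3^n)^\kappa .
\end{equation}

\emph{Step 3: The limit.} The limit $\Ab$ satisfies $\Ab\ge\pm\R$ and
$\det\Ab=1$. So $\Ab=\R\Ab^{-1}\R$ by Lemma~\ref{algebra}. In the notation
\eqref{blocks}, the map $\E\mapsto\R\E^{-1}\R$ sends $(\bs,\bs_*,\bk)$ to
$(\bs_*,\bs,-\bk^t)$. Thus $\bar\bs=\bar\bs_*$ and $\bar\bk$ is
skew-symmetric. The eigenvalues of $\Ab^{-1}\Ab_n$ are at least $1$ and have
product $e^{F_n}$, so $\Ab_n\le e^{F_n}\Ab$. Testing this with
$(v,\bar\bk v)$ and with $(0,w)$ gives
\[
\bar\bs_n+(\bar\bk_n-\bar\bk)^t\bar\bs_{*,n}^{-1}(\bar\bk_n-\bar\bk)
\le e^{F_n}\bar\bs\le e^{2F_n}\bar\bs_{*,n}.
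\]
Hence $\Theta_n\le e^{2F_n}$, and \eqref{annealed} follows from
\eqref{Frate}.
\end{proof}

\subsection{Quenched convergence}

\begin{proof}[Proof of \eqref{tail} and \eqref{quenched}]
Assume $\delta\le1$ and put $\Delta=\gamma'-\gamma$. From $\Ab\le C\E_0$ and
$\Ab=\R\Ab^{-1}\R$ we get $\E_0\le\Gamma\Ab$, where
$\Gamma=C\Lambda_0/\lambda_0$. Let $\cY=3^r$, where $r\ge0$ is the least
integer with the following property. Whenever $m=r+i$ with $i\ge0$ and
$3^m\ge\cS$, every cube $V\subseteq Q_m$ of scale $k$ satisfies
\begin{equation}\label{goal}
\A(V)\le\bigl(1+\delta\,3^{\gamma'(m-k)-\vartheta i}\bigr)\Ab .
\end{equation}
Then \eqref{quenched} holds by definition. It remains to bound the
probability that the property fails for a given $r$.

Let $h$ and $n_2$ be the least positive integers with
$3^{\Delta h}\ge\Gamma/\delta$ and $(L/3^{n_2})^\kappa\le\delta/2$, and put
$D=h+n_2+1$. If $m-k\ge h+i/8$, then \eqref{goal} follows from (P2). For
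each $i$ this leaves at most $2\cdot3^{(d+2)(h+i/8)}$ cubes, all with
$k>r+7i/8-h$. For such a cube choose
$n=n_2+\lceil\max\{\beta k,i/8\}\rceil$. Then $n>\beta k$, and by
\eqref{annealed} and the bound on $k$,
\[
\Ab_n\le\bigl(1+\tfrac\delta2\,3^{-\vartheta i}\bigr)\Ab,\qquad
k-n\ge(1-\beta)\bigl(r+\tfrac34i\bigr)-D .
\]
Put $X=C\Gamma\delta^{-1}3^{dD}$ and suppose that $3^{\mu r}\ge X$. Since
$\nu\le d$, this implies $n<k$. By (P2), we may apply Lemma~\ref{conc} with
$\tau=3^{\gamma(m-n)}$ and $t=t_i:=3^{\mu(r+i/2)}/X$. The error term in that
lemma is at most
\[
C\Gamma t_i\,3^{\gamma(m-k)-(\nu-\gamma)(k-n)}\Ab
\le\tfrac\delta2\,3^{\gamma(m-k)-\mu i/4}\Ab .
\]
As $\vartheta\le\mu/4$, this gives \eqref{goal} outside an event of
probability $4d^2/\Psi(t_i)$. Therefore
\[
\PP[\cY>3^r]\le\sum_{i\ge0}\frac{8d^2\,3^{(d+2)(h+i/8)}}{\Psi(t_i)} .
\]

Let $q=\lceil(d+2)/\kappa\rceil$ and $s=C3^{(d+2)h}$. If
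$3^{\mu r}\ge K_\Psi^qsXt$ with $t\ge1$, then \eqref{growth} gives
$\Psi(t_i)\ge s\,3^{(d+2)i/2}\Psi(t)$, so the sum is at most $1/\Psi(t)$.
Taking the least such $r$,
\[
\PP\bigl[\cY^\mu>3^\mu K_\Psi^qsXt\bigr]\le1/\Psi(t).
\]
Finally,
$3^\mu K_\Psi^qsX\le C'L^d(\Lambda_0/\lambda_0)^{C/\Delta}\le C'L^{d+1}$,
because $\log L\ge\log^2(\Lambda_0/\lambda_0)$. This completes the proof of
Theorem~\ref{main}.
\end{proof}

\appendix
\section{Dependence on the mixing constant}\label{s.app}

We prove Proposition~\ref{counter} using a hierarchy of laminates. Each
level is almost invisible from far below its own scale, so the mixing
constant depends on the ratio of consecutive scales rather than on the
largest scale.

\emph{Step 1: The field.} Take a unit Poisson process on $\mathbb R$ and keep
the points which have no other point within distance $1$. Let $S(y)=2$ if
$y$ is within $\frac14$ of a kept point, and $S(y)=1$ otherwise. Then $S$ is
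stationary, its jumps are at least $\frac12$ apart, and $S(y)$ depends only
on the Poisson points within distance $2$ of $y$.

Fix an integer $J>b+1$, and let $N$ be a large power of $3$. Take
independent copies $S_{i,j}$ of $S$ for $0\le i\le J$ and $j\in\{1,2\}$.
Define labels downwards by
\[
\omega_{J+1}\equiv1,\qquad
\omega_i(x)=S_{i,j}(x_j/N^i)\quad\text{where }j=\omega_{i+1}(x).
\]
Put $c_0(j)=j$. Let $c_{i+1}(1)$ and $c_{i+1}(2)$ be the harmonic and
arithmetic means of the random variable $c_i(S(0))$. Then $c_i(1)<c_i(2)$
for every $i$. Set $\ba_i(j)=\diag(c_i(j),1,\dots,1)$. Our field is
$\ba(t,x)=\ba_0(\omega_0(x))$. It satisfies (P1), and (P2) with
$\gamma=0$, $\cS=0$, $\lambda_0=1$ and $\Lambda_0=2$.

\emph{Step 2: \textup{(P3)} holds with $K_\Psi=CJN$.} Let $X$ be an average
as in (P3). Put $r=3^n$, $R=3^m$ and $D=\sqrt{rR}$. Let $l$ be the largest
$i\le J$ with $N^i\le D$, and let $X'$ be the conditional expectation of $X$
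given the levels above $l$. Cut the $x_1$ and $x_2$ axes into intervals of
length $D$. Only $CR/D$ of these matter, and resampling the Poisson points
of all levels up to $l$ in one of them changes $X$ by at most $CD/R$.

McDiarmid's inequality \cite{McD} states that a function of independent
variables with coordinate oscillations $o_i$ deviates from its mean by at
least $s$ with probability at most $2\exp(-2s^2/\sum_io_i^2)$. Hence
\[
\PP\bigl[|X-X'|\ge t(r/R)^{1/4}\bigr]\le2e^{-ct^2}.
\]

If $l=J$, then $X'=0$. Otherwise $N^l>D/N$, and at most a fraction $CJr/D$
of the cubes $V$ meet a jump of a process of level above $l$. On each of the
other cubes $\omega_{l+1}$ is constant. So, except with conditional
probability $Cr/N^l\le CNr/D$, the label $\omega_l$ agrees there with a
constant which has the law of $S(0)$ and is independent of the lower levels.
The conditional mean of $X_V$ is therefore within $CNr/D$ of a deterministic
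number. Since $\EE X'=0$, it follows that $|X'|\le CJN(r/R)^{1/2}$.

Thus (P3) holds with $\beta=0$, $\nu=\frac14$ and
$\Psi(t)=\exp((t^2/B^2-1)_+)$, where $B=CJN$. We may take $K_\Psi=2B$.

\emph{Step 3: The contrast persists.} Let
$\B_i(j)=\diag(\ba_i(j),\ba_i(j)^{-1})$. The single laminate $\ba_i(S(x_j))$
satisfies (P3) by McDiarmid's inequality as above, so Theorem~\ref{main}
applies to it. Its homogenized matrix $\bar\bs+\bar\bk$ is $\ba_{i+1}(j)$.
This is the classical laminate formula. It follows on inserting the
solutions $x_l$, $l\ne j$, and $\int_0^{x_j}\ba_{jj}^{-1}$ into \eqref{def}
with $\xi=(-v,(\bar\bs+\bar\bk)^tv)$. By \eqref{quenched} and the inequality
$\A(V)\ge\R\A(V)^{-1}\R$, the coarse-grained matrices of the laminate on
$Q_k$ tend to $\B_{i+1}(j)$ in probability.

We claim that, for $0\le i<J$ and $V=Q_{k+i\log_3N}$,
\begin{equation}\label{claim}
\lim_{k\to\infty}\limsup_{N\to\infty}
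\EE\bigl|\A(V)-\B_{i+1}(\omega_{i+1}(0))\bigr|=0 .
\end{equation}
With probability tending to one, $\omega_{i+1}$ equals a constant $j$ on
$V$. After rescaling $V$ to $Q_k$, the field $\ba_i(\omega_i)$ is then the
laminate $\ba_i(S_{i,j}(x_j))$, which does not depend on $N$. This proves
\eqref{claim} for $i=0$.

For $i\ge1$, split $V$ into cubes $V'$ of scale $k'+(i-1)\log_3N$. Let $Y$
be nearly optimal in \eqref{var} for the laminate, chosen independently of
$N$. Let $Y'$ be its average on the cubes $V'$. Every $u\in\mathcal A(V)$
satisfies $\fint_VY\cdot Z=0$. So if $(e)_V=1$, then \eqref{def} on each
$V'$ gives
\[
|\xi\cdot(Z)_V|\le\Bigl(\frac1{|V|}\sum_{V'}\int_{V'}
(\xi+Y')\cdot(\A(V')+\R)(\xi+Y')\Bigr)^{1/2}
+C\Bigl(\fint_V|Y-Y'|^2\Bigr)^{1/2}.
\]
Let $N\to\infty$ and then $k'\to\infty$. The last term vanishes. The
matrices are bounded and $|Y'|^2$ is uniformly integrable, so by induction
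and stationarity we may replace $\A(V')$ by $\B_i(\omega_i)$, with an error
tending to zero in probability. Hence $\A(V)$ is asymptotically at most the
coarse-grained matrix of the laminate on $Q_k$. Letting $k\to\infty$ gives
the upper bound in \eqref{claim}. The lower bound follows from
$\A(V)\ge\R\A(V)^{-1}\R$.

Now take $i=J-1$ and $3^n=3^kN^{J-1}$. For a large fixed $k$ and all large
$N$, the matrix $\Ab_n$ is as close as we like to $\EE\B_J(S(0))$. For the
latter matrix, the first diagonal entries of $\bs$ and $\bs_*$ are
$c_{J+1}(2)$ and $c_{J+1}(1)$. Thus $\Theta_n-1$ is bounded below by a
positive number independent of $N$. On the other hand,
$K_\Psi^b/3^n\le(CJN)^b/N^{J-1}\to0$ as $N\to\infty$. \qed

\end{document}
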